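\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{Median eigenvalues of bipartite graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\si{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\claim}[1]{\medskip\emph{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\maketitle

\begin{abstract}
It is shown that a connected graph of order $n$ and maximum degree at most $d\ge3$ has at least $cn/d^2$ eigenvalues in the interval $[-\sqrt{d-2},\sqrt{d-2}\,]$, unless it is the incidence graph of a projective plane of order $d-1$. Here $c>0$ is an absolute constant, and the dependence on $d$ is best possible whenever such a plane exists. For subcubic graphs the number is at least $n/249$, which raises the constant in Mohar's theorem on median eigenvalues from $2^{-41}$ to $1/500$. The interval can be shortened for all sufficiently large graphs if and only if $d\notin\{3,6\}$. This answers a question of Acharya, Jeter, and Jiang.
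\end{abstract}

\section{Introduction}

In H\"uckel theory, the highest occupied and the lowest unoccupied orbital of a molecule correspond to the eigenvalues in the middle of the spectrum of its graph. This led Fowler and Pisanski \cite{FP} to study the \DEF{HL-index}
$$
  R(G)=\max\{|\la_{\lfloor (n+1)/2\rfloor}|,\ |\la_{\lceil (n+1)/2\rceil}|\}
$$
of a graph $G$ with adjacency eigenvalues $\la_1\ge\dots\ge\la_n$. A graph is \DEF{subcubic} if all its degrees are at most 3. Our starting point is the following result.

\begin{theorem}[Mohar \cite{Moh}]
\label{thm:Mohar}
Let $G$ be a connected bipartite subcubic graph other than the Heawood graph. Then $R(G)\le1$. Moreover, $\la_i\in[-1,1]$ for $(\frac12-\delta)n\le i\le(\frac12+\delta)n$, where $\delta>0$ is an absolute constant.
\end{theorem}

The proof in \cite{Moh} gives $\delta=2^{-41}$. Acharya, Jeter, and Jiang \cite{AJJ} proved both assertions without assuming bipartiteness, stating the second one with an unspecified constant. The first assertion has also been extended to larger degrees.

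\begin{theorem}[Mohar and Tayfeh-Rezaie \cite{MT}]
\label{thm:MT}
Let $G$ be a connected bipartite graph of maximum degree $d\ge3$. Then $R(G)\le\sqrt{d-2}$, unless $G$ is the incidence graph of a projective plane of order $d-1$, in which case $R(G)=\sqrt{d-1}$.
\end{theorem}

This theorem guarantees only the one or two middle eigenvalues. Bounds on the HL-index of non-bipartite graphs of maximum degree $d$ were obtained recently in \cite{AJZ,CWZ}. Guo and Mohar \cite{GM} found infinitely many connected cubic bipartite graphs with $R(G)=1$, and the following was asked in \cite[Problem~7.1]{AJJ}.

\begin{problem}
\label{prob}
Given $d\ge3$ and $\ve>0$, are there infinitely many connected bipartite graphs of maximum degree $d$ with $R(G)>\sqrt{d-2}-\ve$?
\end{problem}

We prove three results. Each of them counts eigenvalues, with multiplicity, in an interval symmetric about $0$. The counts hold for all graphs. For bipartite graphs, whose spectrum is symmetric, the counted eigenvalues are the middle ones.

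\begin{theorem}
\label{thm:subcubic}
Every connected subcubic graph of order $n$, other than the Heawood graph, has at least $n/249$ eigenvalues in $[-1,1]$. In particular, Theorem \ref{thm:Mohar} holds with $\delta=1/500$.
\end{theorem}

The proof needs no computer and does not rely on Theorem \ref{thm:Mohar}. The next result extends the whole of Theorem \ref{thm:Mohar} to every degree.

\begin{theorem}
\label{thm:all degrees}
There is an absolute constant $c>0$ with the following property. Let $d\ge3$, and let $G$ be a connected graph of order $n$ and maximum degree at most $d$ that is not the incidence graph of a projective plane of order $d-1$. Then $G$ has at least $cn/d^2$ eigenvalues in $[-\sqrt{d-2},\sqrt{d-2}\,]$.
\end{theorem}

If a plane of order $d-1$ exists, then there are arbitrarily large connected $d$-regular bipartite graphs with at most $n/(d^2-d+1)$ such eigenvalues. So the order $n/d^2$ cannot be improved. The third result settles Problem \ref{prob} for every $d$.

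\begin{theorem}
\label{thm:interval}
If $d\in\{3,6\}$, then infinitely many connected $d$-regular bipartite graphs have $R(G)=\sqrt{d-2}$. For every other $d\ge3$ there are $\ve_d,c_d>0$ such that every connected graph of maximum degree at most $d$ and sufficiently large order $n$ has at least $c_dn$ eigenvalues of absolute value at most $\sqrt{d-2}-\ve_d$.
\end{theorem}

We do not determine the best constants in Theorems \ref{thm:subcubic} and \ref{thm:all degrees}. A graph on 15 vertices shows that $\delta<1/30$ is necessary in Theorem \ref{thm:Mohar}, so the gap left there is a factor of less than 17. All examples are collected in the appendix.

\section{Interlacing and obstructions}

Fix $d\ge3$, and put $q=d-1$ and $Q=d^2-d+1$. All graphs have maximum degree at most $d$, and a \DEF{plane} means the incidence graph of a projective plane of order $q$. We first reduce the theorems to bipartite graphs.

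Let $G$ be connected and not bipartite. Its bipartite double $G\times K_2$ is connected, has the same maximum degree, and has the eigenvalues $\pm\la_i(G)$. If the double were a plane, then $G$ would be $d$-regular of order $Q>d+1$, and any two of its vertices would have exactly one common neighbor. This is impossible, since by the Friendship Theorem \cite{ERS} a graph with the last property has a vertex adjacent to all others. Hence the lower bounds for $G$ follow from those for $G\times K_2$.

From now on $G$ is connected and bipartite, with vertex set $V$ and adjacency matrix $A$. We write $N(C)$ for the set of vertices with a neighbor in $C$, $e_u$ for the unit vector of a vertex $u$, and $J$ for the all-ones matrix. Let
$$
   T=A^2-(d-2)I .
$$
Thus $T_{uu}=\deg u-d+2\le2$, and for $u\ne w$ the entry $T_{uw}$ counts common neighbors. Let $\kappa$ be the number of nonpositive eigenvalues of $T$. It equals the number of eigenvalues of $G$ in $[-\sqrt{d-2},\sqrt{d-2}\,]$, and also the largest dimension of a subspace on which the quadratic form of $T$ is nonpositive.

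Distinct vertices are \DEF{linked} if they have a common neighbor, and $H$ is the graph of linked pairs. A set $C\subseteq V$ is an \DEF{obstruction} if the principal submatrix $T[C]$ is not positive definite. Obstructions play the role of the imbalance-increasing sets of \cite{Moh}. The interlacing theorem gives the following.

\begin{lemma}
\label{lem:packing}
Let $C_1,\dots,C_k\subseteq V$ be disjoint sets with no edges of $H$ between them. If each $T[C_i]$ has an eigenvalue at most $\tau$, then $T$ has at least $k$ eigenvalues that are at most $\tau$.
\end{lemma}

\begin{lemma}
\label{lem:one}
If $d\ge4$ and $G$ is not a plane, then $\kappa\ge1$.
\end{lemma}

\begin{proof}
If the maximum degree is $d$ or $d-1$, apply Theorem \ref{thm:MT}. Otherwise the mean of the $\la_i^2$, which is the average degree, is at most $d-2$.
\end{proof}

The use of $T$ together with root systems goes back to \cite{MT}; see also Guo and Royle \cite{GR}. We need it in the following form.

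\begin{lemma}
\label{lem:roots}
Suppose that $H[U]$ is connected and that $T[U]$ is positive semidefinite with all diagonal entries in $\{1,2\}$. If $T[U]$ has rank at least $9$ or has a diagonal entry $1$, then it is the Gram matrix of vectors $r_u\in\mathbb Z^m$ $(u\in U)$, for some $m$.
\end{lemma}

\begin{proof}
Vectors with Gram matrix $T[U]$ generate an integral lattice. By Witt's theorem \cite[Chapter~4]{CS}, an integral lattice generated by vectors of squared norm 1 or 2 is the orthogonal sum of some $\mathbb Z^a$ and of lattices $A_k,D_k,E_6,E_7,E_8$. Each generator lies in one of these summands, and by connectivity all lie in the same one. The hypothesis excludes $E_6,E_7,E_8$, while $A_k$ and $D_k$ are contained in $\mathbb Z^{k+1}$.
\end{proof}

\section{Packing obstructions in subcubic graphs}

In this section $d=3$ and $G$ is not the Heawood graph. For $U\subseteq V$, let $j_v=|N(v)\cap U|$ and
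$$
  \Phi(U)=7\sum_{v\in V}j_v(j_v-1)+\sum_{u\in U}(46-28\deg u).
$$
If $H[C]$ is connected, then the edges of $G$ incident with $C$ form a connected graph on $C\cup N(C)$. Let $\gamma(C)$ be its cycle rank. We call $C$ \DEF{admissible} if $H[C]$ is connected and $100|C|-96\gamma(C)\le900$. In particular, every connected set of at most nine vertices of $H$ is admissible.

\begin{lemma}
\label{lem:tame}
If $U$ contains no admissible obstruction, then $\Phi(U)\le0$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:subcubic}]
Since $7k(k-1)+46-28k\ge4$ for $k=0,1,2,3$, we have $\Phi(V)\ge4n$. Start with $U=V$. As long as $U$ contains an admissible obstruction $C$, delete from $U$ the set $C$ and the set $O$ of its other vertices that are linked to $C$.

We bound the resulting decrease of $\Phi$. Let $s=|C|$ and $b=|N(C)|$, and let $e\le3s$ be the degree sum of $C$. Then $b=e-s+1-\gamma(C)$ and $|O|\le3b-e$. The term of each $v\in N(C)$ in the first sum decreases by at most 42. Every other term of that sum decreases by at most 28 for each deleted neighbor. A vertex $u\in O$ has at most $\deg u-1$ neighbors outside $N(C)$, so it accounts for a decrease of at most $28(\deg u-1)+46-28\deg u=18$. Altogether, $\Phi$ decreases by at most
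$$
  42b+46s-28e+18(3b-e)=50(e-s)+96-96\gamma(C)\le996 .
$$
By Lemma \ref{lem:tame}, the process takes at least $4n/996=n/249$ steps, and Lemma \ref{lem:packing} gives $\kappa\ge n/249$. Hence at most $(\frac12-\frac1{498})n$ eigenvalues exceed 1, and equally many are below $-1$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
Since $\Phi$ is additive over the components of $H[U]$, we may assume that $H[U]$ is connected. We call the vertices of $U$ \DEF{points}, and the vertices of the opposite bipartite class \DEF{lines}. A line is identified with its set of neighbors in $U$, and is \DEF{full} if it has three points.

There are no obstructions on one point or on two linked points. Hence every point has degree 3 or 2 in $G$; we call it \DEF{heavy} or \DEF{light}, respectively. Moreover, two points lie on at most one line. The \DEF{valency} of a point is its degree in $H[U]$. Give a point of valency $k$ the \DEF{charge} $7k-38$ if it is heavy, and $7k-10$ if it is light. Then $\Phi(U)$ is the total charge. Valencies are at most 6, and a point of valency 6 lies on three full lines.

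\claim{Claim 1. No seven points induce $K_7$ or $K_7$ minus an edge in $H$.}
In the first case, the seven points and their lines form the Fano plane, and $G$ is the Heawood graph. In the second case, let $a$ be an end of the missing edge. The five points linked to $a$ within the set have all their lines full and inside the set. So the lines through $a$ split these five points into pairs, which is impossible.

\claim{Claim 2. We may assume that $|U|\ge9$ or that some point is light.}
Otherwise $\Phi(U)=14e-38|U|$, where $e$ is the number of edges of $H[U]$. This is negative if $|U|\le6$. If $|U|=7$, then $e\le19$ by Claim 1. If $|U|=8$, then the complement of $H[U]$ has no isolated vertex. It also has no two nontrivial components, because an induced 4-cycle of $H$ is an obstruction. Thus the complement is connected and $e\le21$. In all cases $\Phi(U)\le0$.

\claim{Claim 3. No two light points are linked, and no point is linked to two light points. We may assume that every light point has valency at most 3, and that a light point of valency 3 is linked to a point of valency 3.}
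Let $u$ be light. The form of $T$ would be nonpositive on each of the following vectors, so these configurations do not occur:
\begin{itemize}
\item $e_u-e_w$, where $w$ is light and linked to $u$;
\item $e_u-e_a+e_w$, where $w$ is light and $u,a,w$ is an induced path in $H$;
\item $2e_u-e_a-e_b$, where $a,b$ are linked to $u$ but not to each other;
\item $2e_u-e_a-e_b+e_y$, where $u,a,b$ are pairwise linked, and $y\ne u$ is linked to $a,b$ but not to $u$.
\end{itemize}
The first two give the first assertion. Suppose that $u$ has valency 3 or 4. Let $\{u,a,b\}$ be a full line, and let $c$ be a point on the other line through $u$. By the third item, the three lines through $c$ join it to $u$, $a$, and $b$. By the fourth, every further point on these lines is linked to $u$. So $c$ has the same valency as $u$. If this valency is 4, the argument applies to all four points linked to $u$. Then $|U|=5$ and $\Phi(U)=18-40<0$.

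\claim{Claim 4. A point $x$ of valency 6 is linked to at least two heavy points of valency 4. If $x$ is linked to a light point, then it is linked to at least four of them.}
Let $S$ consist of $x$ and the six points linked to it. Let $S'$ be the set of points outside $S$ that lie on a line with two points of $S$. Distinct points of $S'$ need distinct such lines, and none of these lines contains $x$. Therefore $|S'|\le6$ and $\gamma(S\cup S')\ge|S'|$, so $S\cup S'$ is admissible. If this set has fewer than nine points, enlarge it to a connected set of $\min(9,|U|)$ points. We obtain an admissible set $C\supseteq S\cup S'$ which, by Claim 2, has at least nine points or contains a light point.

By Lemma \ref{lem:roots}, $T[C]$ is the Gram matrix of linearly independent integer vectors, each with one or two nonzero entries $\pm1$. Regard them as the loops and edges of a multigraph $M$ whose nodes are the coordinates in use. The loops are the light points. The multigraph $M$ is connected and has no more edges than nodes. So it has at most one cycle, where a loop or a pair of parallel edges counts as a cycle.

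Inner products of distinct points are 0 or 1. Hence two points are linked precisely when they share exactly one node. Three pairwise linked points have a common node or form a triangle of $M$. Two parallel edges have opposite signs at one node, and no third edge meets that node, since it would have a negative inner product with one of them.

Let $\si,\tau$ be the ends of $x$, named so that $m\ge3$ of the six points linked to $x$ meet $\si$. Each line through $x$ has all its points at $\si$, has all of them at $\tau$, or is a triangle of $M$. Thus $m$ is odd exactly when one of these lines is a triangle. By Claim 1, $m\ne6$. So both ends of $x$ meet further edges, and no edge is parallel to $x$. The set $K$ of all points of $C$ at $\si$ is therefore contained in $S$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $\ell\subseteq K$ be a line through $x$, and let $p\in K\setminus\ell$. Suppose that $p$ lies on no cycle of $M$, except possibly a triangle that is a line through $x$. Then $p$ is heavy, and every point of $U$ linked to $p$ lies in $K$ or on the line through $p$ and $x$.
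\end{itemize}
Indeed, $p$ is linked to all points of $\ell$, so it lies on three lines, each meeting $\ell$. The two of them that avoid $x$ are contained in $S\cup S'\subseteq C$. They are not triangles of $M$, so they are contained in $K$.

Suppose that $m=3$, and let $\{x,c,c'\}$ be the triangle, with $c\in K$. By $(*)$, $c$ is heavy and has valency 4, and by symmetry so does $c'$. Since $M$ has no second cycle, $x$ is not linked to a light point.

Suppose that $m=4$. The four points of $K\setminus\{x\}$ lie on two lines through $x$, and at most two of them lie on a cycle of $M$. By $(*)$, the others are heavy and have valency 4. If $x$ is linked to a light point, then this loop is the only cycle of $M$. It is not in $K$, since it would then be linked to all points of a line not containing it, which requires three lines. So $(*)$ applies to all four points.

Finally, suppose that $m=5$, and let $\{x,c,c'\}$ be the triangle, with $c\in K$. By $(*)$, no point of $K$ is linked to a point outside $S$. Every other point of $C$ that is linked to $c'$ shares a node with $x$ or $c$, and hence also lies in $S$. As $C$ is connected, $C=S$. Then $C$ contains a light point, which is a second cycle of $M$. This contradiction proves Claim 4.

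\medskip

We now redistribute the charges. Each point of valency 6 sends 2 to every heavy point of valency 4 linked to it. Each light point sends 2 to every point linked to it; if its valency is 3, it sends a further 5 to one linked point of valency 3.

A light point has initial charge $-10,-3,4$, or $11$, so it ends with a nonpositive charge. By Claims 3 and 4, a point of valency 6 ends with at most $4-4$ or $4+2-8$. Heavy points of valency 5, of valency 4, and of smaller valency end with at most $-3+2$, $-10+8$, and $-17+7$, respectively. Hence $\Phi(U)\le0$.
\end{proof}

\section{Obstructions along geodesics}

In this section $d\ge4$ and $L=2d^2+20$.

\begin{lemma}
\label{lem:geodesic}
Let $v_{-L},\dots,v_L$ be a shortest path in $G$, and let $U$ be the set of vertices at distance at most $L$ from $v_0$. Then $U$ is an obstruction. If $d\ne6$, then $T[U]$ has a negative eigenvalue.
\end{lemma}

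As before, we begin with the consequences.

\begin{proof}[Proof of Theorem \ref{thm:interval}]
The examples for $d=3$ are those of \cite{GM}, and the examples for $d=6$ are given in Lemma \ref{lem:examples}(c). Now let $d\ge4$ and $n>d^{2L}$. Every vertex $w$ is then an end of a shortest path of length $2L$, and the corresponding set $U$ lies within distance $2L$ of $w$. We can greedily choose $n/d^{4L+3}$ or more vertices $w$ at mutual distance at least $4L+3$. Their sets $U$ are disjoint and have no edges of $H$ between them, so
\begin{equation}
\label{eq:fixed d}
   \kappa\ge n/d^{4L+3}.
\end{equation}
For fixed $d$, only finitely many matrices $T[U]$ can arise. So if $d\ne6$, there is $\eta_d>0$ such that each of them has an eigenvalue at most $-\eta_d$. By Lemma \ref{lem:packing}, at least $n/d^{4L+3}$ eigenvalues of $G$ satisfy $\la^2\le d-2-\eta_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geodesic}]
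We assume that $T[U]$ is positive semidefinite, and show that $d=6$ and that $T[U]$ is singular.

Call a vertex \DEF{inner} if its distance from $v_0$ is less than $L$. Every $u\in U$ has an inner neighbor, whose degree is at least $d-2\ge2$. So $u$ is linked to a vertex of $U$, and hence $T_{uu}\in\{1,2\}$. Each bipartite class of $U$ is connected in $H$. Each has rank at least 9, since $v_j$ and $v_k$ are not linked when $|j-k|\ge4$. By Lemma \ref{lem:roots}, $T[U]$ is the Gram matrix of integer vectors $r_u$, where we use disjoint coordinates for the two classes.

A \DEF{symbol} is a signed coordinate vector. Each $r_u$ is a sum of one or two symbols, which it is said to \DEF{contain}. All inner products $\ip{r_u}{r_w}$ are nonnegative. For inner $v$, put $s_v=\sum_{u\in N(v)}r_u$. Since $A$ and $T$ commute,
\begin{equation}
\label{eq:commute}
   \ip{r_u}{s_v}=\ip{s_u}{r_v}\qquad\text{for all inner } u,v .
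\end{equation}
We abbreviate $r_k=r_{v_k}$ and $s_k=s_{v_k}$. The claims below concern indices of absolute value at most $L-10$.

\claim{Claim 1. There are symbols $\si_k$ on distinct coordinates such that $r_k=\si_{k-1}+\si_{k+1}$. No $r_u$ contains $-\si_k$, and if $r_u=\si_j+\si_k$, then $|j-k|=2$.}
Suppose that $r_j$ and $r_k$ use a common coordinate, where $k\ge j+4$. Being orthogonal, they have the form $\si+\rho$ and $\si-\rho$. The vector $r_{j-2}$ is orthogonal to $r_k$ and has a positive inner product with $r_j$, so $r_{j-2}=r_j$. This is impossible, since $r_{j-4}$ is orthogonal to only one of these two vectors.

Now let $\si_k$ be a symbol common to $r_{k-1}$ and $r_{k+1}$. By what was just shown, these symbols use distinct coordinates, and so $r_k=\si_{k-1}+\si_{k+1}$. A vector $r_u$ containing $-\si_k$ would also have to contain both $\si_{k-2}$ and $\si_{k+2}$, which is impossible. Consequently, if $r_u$ contains $\si_k$, then $u$ is within distance 2 of both $v_{k-1}$ and $v_{k+1}$. The last assertion follows because the path is shortest.

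\medskip

Let $a_k$ and $b_k$ be the numbers of neighbors $u$ of $v_k$ with $r_u=r_{k+1}$ and with $r_u=r_{k-1}$, respectively.

\claim{Claim 2. We have $a_k=b_{k+1}=a_{k+2}$.}
The vertex $v_k$ has degree $d$, since $\ip{r_k}{r_k}=2$. If $u$ is one of its neighbors, then $r_u$ has a positive inner product with $r_{k-1}$ and with $r_{k+1}$. As $r_u\ne\si_{k-2}+\si_{k+2}$, it contains $\si_k$. Therefore
$$
  \ip{s_k}{\si_k}=d,\qquad \ip{s_k}{\si_{k+2}}=a_k,\qquad \ip{s_k}{\si_{k-2}}=b_k,
$$
and $s_k$ is orthogonal to the other symbols $\si_j$. Applying (\ref{eq:commute}) to the pairs $v_k,v_{k+1}$ and $v_k,v_{k+3}$ gives $b_{k+1}=a_k$ and $b_{k+3}=a_k$. This proves the claim.

\medskip

Thus $a_k$ alternates between the positive integers $x=a_0$ and $y=a_1$.

\claim{Claim 3. We have $x+y=d$.}
Let $h=d^2$ and $f=\sum_{|j|\le h}(-1)^je_{v_{2j}}$. Then
$$
   z:=\sum_{|j|\le h}(-1)^jr_{2j}=\pm(\si_{-2h-1}+\si_{2h+1}).
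$$
The entries of $Tf$ are $\ip{r_u}{z}$ for $u\in U$, and 0 elsewhere. At most $Q$ vectors $r_u$ contain a given $\si_k$, because such a vertex $u$ is equal or linked to $v_{k+1}$. Hence $\|Tf\|^2\le2Q$. The vector $z'=\sum_{|j|\le h}(-1)^js_{2j}$ therefore satisfies
$$
  \|z'\|^2=f^{\top}ATAf=\|Tf\|^2+(d-2)\|z\|^2\le2Q+2(d-2)=2d^2-2 .
$$
On the other hand, $\ip{z'}{\si_{2j}}=\pm(d-x-y)$ for each of the $2d^2-1$ indices $j$ with $|j|<h$. So the integer $d-x-y$ is zero.

\medskip

For $|k|\le2$, let $V_k=\{u\in U: r_u=r_k\}$.

\claim{Claim 4. If $|k|\le1$, then every $u\in V_k$ has $a_k$ neighbors in $V_{k+1}$, $b_k$ neighbors in $V_{k-1}$, and no others.}
The vertex $u$ is within distance 2 of $v_k$. By (\ref{eq:commute}), $s_u-s_k$ is orthogonal to $r_w$ for every inner $w$. It lies in the span of these vectors, so it is zero. By Claim 3,
$$
  s_u=s_k=d\si_k+a_k\si_{k+2}+b_k\si_{k-2},\qquad a_k+b_k=d .
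$$
Since $s_u$ is a sum of $d$ vectors with at most two symbols each, every one of them is $\si_k+\si_{k+2}$ or $\si_k+\si_{k-2}$. The claim follows.

\medskip

Let $B$ and $B'$ be the submatrices of $A$ on $V_0\times V_1$ and on $V_{-1}\times V_0$. All row and column sums of $B$ equal $x$, and those of $B'$ equal $y$. So the three sets have the same size $m$. Since $\ip{r_{-1}}{r_1}=1$ and $\ip{r_0}{r_0}=2$, we have
$$
   B'B=J,\qquad BB^{\top}+B'^{\top}B'=(d-2)I+2J .
$$
Comparing row sums gives $m=xy$ and $(x-y)^2=d-2$. On the space of vectors with zero sum, the matrices $B'^{\top}B'$ and $BB^{\top}$ have sum $(d-2)I$ and product zero. Hence their eigenvalues on this space lie in $\{0,d-2\}$. Their traces there are $my-y^2=y^2(x-1)$ and $x^2(y-1)$, and both must be divisible by $d-2$.

By symmetry we may assume that $t=x-y>0$. Then $d=t^2+2$, $2y=t^2-t+2$, and $2(x-1)=t(t+1)$. Since $t^2$ divides $y^2t(t+1)$, we see that $t$ divides $y^2$. But $4y^2\equiv4\pmod t$, so $t\in\{1,2,4\}$. The value $t=1$ gives $d=3$, and $t=4$ gives $y=7$, whose square is not divisible by 4. Thus $t=2$, $d=6$, and $m=8$. As $V_0$ contains distinct vertices with equal vectors, $T[U]$ is singular.
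\end{proof}

\section{Cores in graphs of large degree}

The constant in (\ref{eq:fixed d}) decreases rapidly with $d$, so a different argument is needed for large degrees. We show that a graph with small $\kappa$ consists mostly of pieces that resemble planes, and then that these pieces contribute to $\kappa$.

\begin{lemma}
\label{lem:cores}
Let $d\ge20$ and $E=2\kappa d+4n\log(Q+1)/Q$. There is a set $\Gamma\subseteq V$ with $|\Gamma|\le10^6E$, and a partition of $V\setminus\Gamma$ into sets called \DEF{cores}, with the following properties. Every vertex outside $\Gamma$ has degree $d$. Two vertices of the same core have exactly one common neighbor, and vertices of different cores have none.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:all degrees}]
For any bounded range of $d$, the theorem follows from Theorem \ref{thm:subcubic}, inequality (\ref{eq:fixed d}) for $n>d^{2L}$, and Lemma \ref{lem:one} for smaller $n$. So let $d$ be sufficiently large, and suppose for a contradiction that $\kappa<10^{-10}n/d^2$. Then $n>3Q$ by Lemma \ref{lem:one}, and the set of Lemma \ref{lem:cores} satisfies $|\Gamma|\le n/(1000d)$.

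For a vertex $u$ of a core $K$, counting the paths of length 2 starting at $u$ gives
\begin{equation}
\label{eq:row}
   Q-|K|=\sum_{w\in\Gamma}T_{uw}+\sum_{v\in N(u)}(d-\deg v).
\end{equation}
In particular, $|K|\le Q$. Call $K$ \DEF{large} if $Q-|K|\le d/10$. The sum of the right-hand side of (\ref{eq:row}) over all $u\notin\Gamma$ is at most $2d^2|\Gamma|\le nd/500$. Hence all but at most $n/40$ vertices lie in large cores, and at least $dn/4$ edges of $G$ have both ends in large cores.

\claim{Claim 1. If $K$ is large, then every $v\in N(K)$ has at least $0.9d$ neighbors in $K$.}
Take $u\in K$ adjacent to $v$. The neighbors of $v$ outside $K$ lie in $\Gamma$ and are linked to $u$. So (\ref{eq:row}) gives $d-|N(v)\cap K|\le d/10$.

\claim{Claim 2. If large cores $K$ and $K'$ are joined by an edge, then $K\subseteq N(K')$ and $K'\subseteq N(K)$.}
Let $v\in K'$ have a neighbor in $K$, and let $u\in K$ be nonadjacent to $v$. By Claim 1 there are at least $0.9d$ paths $v,p,w,u$ with $p\in K$, one for each choice of $p$. By (\ref{eq:row}) applied to $v$, at most $d/10$ of them have $w\in\Gamma$. For the others, $w\in K'$, since $w$ is linked to $v$. Thus $u\in N(K')$. The second inclusion is symmetric.

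\medskip

By Claims 1 and 2, a large core is joined to at most one other large core. Each joined pair spans at most $dQ$ edges. We therefore obtain $r\ge n/(4d^2)$ disjoint joined pairs $(K_i,K_i')$.

By Claim 1, the set $P_i=N(K_i)\cup N(K_i')$ has fewer than $3Q$ vertices. As $G$ is connected, some $u_i\in P_i$ has a neighbor outside $P_i$. Name the two cores so that $u_i\in N(K_i')$. Then
$$
   a_i:=d-|N(u_i)\cap N(K_i)|\ge1,
$$
so $u_i\notin K_i$. The vertex $u_i$ has at least $0.9d$ neighbors in $K_i'\subseteq N(K_i)$. Hence $u_1,\dots,u_r$ are distinct. Also, $u_i$ is linked to $K_i$, so it lies in $\Gamma$.

\claim{Claim 3. If $\mu$ is the mean of $T_{u_iw}$ over $w\in K_i$, then $\sum_{w\in K_i}(T_{u_iw}-\mu)^2\ge a_iq/2$.}
We have $\mu|K_i|=\sum_{v\in N(u_i)}|N(v)\cap K_i|$. By Claim 1, this is at least $0.81d^2$, so $\mu\ge0.81$. It is also at most $(d-a_i)q=Q-1-a_iq$, so
$$
  (1-\mu)|K_i|\ge a_iq+1-d/10\ge0.9a_iq .
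$$
Since $t^2\ge t$ for integers $t$, the sum in the claim is at least $\mu(1-\mu)|K_i|\ge a_iq/2$.

\medskip

Let $z_i$ be the unit vector supported on $K_i$ whose entries are a positive multiple of $T_{u_iw}-\mu$. These entries sum to zero and $T[K_i]=I+J$. So $z_i^{\top}Tz_j$ is 1 for $i=j$, and 0 otherwise. In particular, $\|Az_i\|^2=q$. The vectors $Az_i$ are supported on the pairwise disjoint sets $N(K_i)$.

Define the $r\times r$ matrix $Z$ by $Z_{ij}=z_i^{\top}Te_{u_j}=\ip{Az_i}{Ae_{u_j}}$. By Claim 3 and the Cauchy--Schwarz inequality,
$$
   Z_{jj}^2\ge a_jq/2,\qquad \sum_{i\ne j}Z_{ij}^2\le q\sum_{i\ne j}|N(u_j)\cap N(K_i)|\le a_jq .
$$
Divide each column of $Z$ by its diagonal entry. The new matrix has trace $r$ and squared Frobenius norm at most $3r$. Let $h$ be the number of its singular values that are at least $1/2$. The trace is at most the sum of the singular values, so $r\le r/2+\sqrt{3rh}$ and $h\ge r/12$. It follows that
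$$
   \|Z\xi\|^2\ge\tfrac14\sum_jZ_{jj}^2\,\xi_j^2\ge\tfrac q8\|\xi\|^2
$$
for all $\xi$ in a subspace of $\mathbb R^r$ of dimension at least $r/12$.

The matrix $T'=T[\{u_1,\dots,u_r\}]$ has trace at most $2r$. By interlacing it has at most $\kappa$ negative eigenvalues, each at least $-q$. So at most $8(2r+\kappa q)/q$ of its eigenvalues exceed $q/8$. Consequently, $\xi^{\top}T'\xi\le\|Z\xi\|^2$ on a subspace of dimension at least $r/12-16r/q-8\kappa$. For $\xi$ in this subspace, the vector
$$
   f=\sum_j\xi_je_{u_j}-\sum_i(Z\xi)_i\,z_i
$$
satisfies $f^{\top}Tf=\xi^{\top}T'\xi-\|Z\xi\|^2\le0$. The map $\xi\mapsto f$ is linear and injective, so $\kappa\ge r/12-16r/q-8\kappa$. For $q\ge1920$ this gives $\kappa\ge r/120\ge n/(480d^2)$, a contradiction.
\end{proof}

It remains to prove Lemma \ref{lem:cores}. We combine a count of closed walks of length 4, as in \cite{DHK}, with the integrality of a product of eigenvalues. These two tools were also used together in \cite{AJZ}.

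\begin{proof}[Proof of Lemma \ref{lem:cores}]
Let $W=T-I$, $\psi(y)=y-y^2/Q$, and $F=\psi(W)$. Sums over $y$ run through the eigenvalues of $W$. These lie in $[-q,Q]$, and exactly $\kappa$ of them are at most $-1$. Let $D_u=d-\deg u$, and let $\nu$ be the number of vertices with $D_u>0$. We have $W_{uu}=1-D_u$ and
$$
  \sum_{u\ne w}W_{uw}^2\ge\sum_{u\ne w}W_{uw}=\sum_u(d-D_u)(d-1-D_u).
$$
Therefore
\begin{equation}
\label{eq:trace}
   \sum_y\psi(y)=\tr F\le-\frac1Q\sum_u\bigl((Q-2d-1)D_u+2D_u^2\bigr)\le-\frac\nu2 .
\end{equation}
In particular, $\sum_yy^2\le Q\tr W\le Qn$.

The product of the nonzero eigenvalues of $T$ is a nonzero integer, and the negative ones have absolute value less than $d$. So $\sum_{y>-1}\log(1+y)\ge-\kappa\log d$. Also, $|\psi(y)|\le d$ for $-q\le y\le-1$. Put
$$
   g(y)=\psi(y)-\log(1+y)+\frac{4y^2\log(Q+1)}{Q^2}.
$$
Combining these estimates with (\ref{eq:trace}), we obtain
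\begin{equation}
\label{eq:energy}
   \frac\nu2+\sum_{y>-1}g(y)\le\kappa d+\kappa\log d+\frac{4n\log(Q+1)}{Q}\le E .
\end{equation}

We bound $g$ from below in three ranges. For $Q/2\le y\le Q$, we have $g(y)\ge\psi(y)\ge0$. For $20\le y\le Q/2$, we have $\log(1+y)\le y/6\le\psi(y)/3$, so $g(y)\ge2\psi(y)/3$. For $-1<y\le20$, we have $y-\log(1+y)\ge y^2/42$, so $g(y)\ge y^2/50\ge\psi(y)^2/200$. Thus $g\ge0$ on $(-1,Q]$, and $g\ge|\psi|/8000$ wherever $|\psi|\ge1/40$.

By (\ref{eq:energy}), $\nu\le2E$, and the eigenvalues of $F$ of absolute value at least $1/40$ have absolute values summing to at most $8000E+\kappa d\le8001E$. We can therefore write $F=F_1+F_2$, where $F_1$ has operator norm less than $1/40$ and $F_2$ has trace norm at most $8001E$.

Choose a maximal family of disjoint sets $\{u,w\}$ with $|F_{uw}|\ge1/20$, allowing $u=w$. For each of them, $|(F_2)_{uw}|\ge1/40$. Entries in distinct rows and distinct columns have absolute values summing to at most the trace norm. So the family has at most $40\cdot8001E$ members. Let $\Gamma$ consist of their vertices and of the $\nu$ vertices of degree less than $d$. Then $|\Gamma|\le10^6E$.

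Put $\omega_u=We_u/\sqrt Q$. For all $u,w\notin\Gamma$, maximality of the family gives
$$
    |W_{uw}-\ip{\omega_u}{\omega_w}|<1/20 .
$$
Taking $w=u$ shows that $0.95<\|\omega_u\|^2<1.05$. Hence $W_{uw}\in\{0,1\}$. If $W_{uw}=1$, then $\|\omega_u-\omega_w\|^2<0.2$. If $W_{uw}=0$, then $\|\omega_u-\omega_w\|^2>1.8$. By the triangle inequality, $W_{uw}=1$ is an equivalence relation on $V\setminus\Gamma$. Its classes are the required cores.
\end{proof}

\appendix

\section{Some bipartite graphs and their eigenvalues}

The graphs in part (b) below are the cyclic lifts of a plane considered in \cite{MT}. Those in part (c) have a layered structure like the graphs of \cite{GM}. For $y=2$ they give $d=6$ and $R(G)=2=\sqrt{d-2}$, as needed in Theorem \ref{thm:interval}.

\begin{lemma}
\label{lem:examples}
{\rm (a)} There is a connected bipartite subcubic graph of order $15$ with $\la_7>1$. Hence Theorem \ref{thm:Mohar} fails for $\delta=1/30$.

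{\rm (b)} If a projective plane of order $d-1$ exists, then for every $k\ge2$ there is a connected $d$-regular bipartite graph of order $2kQ$ with $\kappa\le2k$.

{\rm (c)} If $y$ is a prime power and $d=y^2+y$, then infinitely many connected $d$-regular bipartite graphs have $R(G)=y$.
\end{lemma}

\begin{proof}
(a) Delete an edge $uv$ from the Heawood graph and attach a new pendant vertex to $u$. Let $X$ be the bipartite class of $u$, and let $a,b$ be the remaining neighbors of $v$. Then $T[X]$ is obtained from the $7\times7$ matrix $I+J$ by changing the entries for the pairs $ua$ and $ub$ to 0. Partition $X$ into $\{u\}$, $\{a,b\}$, and the other four vertices. On vectors that sum to zero on each part, $T[X]$ acts as the identity. On the indicator vectors of the parts, its form has the matrix
$$
  \begin{pmatrix}2&0&4\\0&6&8\\4&8&20\end{pmatrix},
$$
whose leading principal minors are $2$, $12$, and $16$. So $T[X]$ is positive definite, and the graph has seven eigenvalues greater than 1.

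(b) Take $k$ copies of the plane, choose an edge $u_iv_i$ in the $i$th copy, and replace these edges by $u_iv_{i+1}$ $(i\in\mathbb Z_k)$. The resulting graph $G$ is connected. The disjoint union of the planes has $kQ$ eigenvalues greater than $\sqrt{d-2}$. Deleting $u_1,\dots,u_k$ from this union or from $G$ gives the same graph. By interlacing, $G$ has at least $kQ-k$ such eigenvalues, so $\kappa\le2k$.

(c) Let $\Tr:\mathbb F_{y^2}\to\mathbb F_y$ be the trace map, and let $m\ge2$. The vertex set is $\mathbb Z_{2m}\times\mathbb F_{y^2}\times\mathbb F_y$. For even $k$, join $(k,i,s)$ to $(k+1,j,t)$ whenever $s+t=\Tr(ij)$. For odd $k$, join $(k,i,s)$ to $(k+1,i,t)$ for all $s$ and $t$. This graph is connected, bipartite, and $d$-regular. A \DEF{layer} is obtained by fixing $k$, and a \DEF{fiber} by fixing $k$ and $i$. The functions on the vertex set split into three invariant subspaces.

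On functions that sum to zero on every fiber, the edges of the second kind act as zero. For each nontrivial additive character $\chi$ of $\mathbb F_y$, the edges of the first kind act through the matrix $(\chi(\Tr(ij)))_{i,j}$. This is the character table of the additive group of $\mathbb F_{y^2}$, so it is $y$ times a unitary matrix. Hence $A^2=y^2I$ on this subspace.

On functions that are constant on fibers and sum to zero on every layer, the edges of the first kind act as zero, since each vertex has one neighbor in each fiber of the adjacent layer. The edges of the second kind act as $y$ times a perfect matching of the fibers. Again $A^2=y^2I$.

On functions that are constant on layers, $A$ acts as a cycle with alternating weights $y^2$ and $y$. Its eigenvalues have absolute value at least $y^2-y\ge y$. Therefore $R(G)=y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJJ}
H.~Acharya, B.~Jeter, Z.~Jiang, Median eigenvalues of subcubic graphs, arXiv:2502.13139.

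\bibitem{AJZ}
H.~Acharya, Z.~Jiang, S.~Zhang, Bounds on median eigenvalues of graphs of bounded degree, arXiv:2603.27434.

\bibitem{CWZ}
Z.~Chen, Y.~Wang, X.-D.~Zhang, Sharp upper bounds for the median eigenvalues of graphs, arXiv:2608.09353.

\bibitem{CS}
J.~H.~Conway, N.~J.~A.~Sloane, Sphere Packings, Lattices and Groups, 3rd ed., Springer, 1999.

\bibitem{DHK}
E.~R.~van Dam, W.~H.~Haemers, J.~H.~Koolen, Regular graphs with maximal energy per vertex, J. Combin. Theory Ser. B 107 (2014) 123--131.

\bibitem{ERS}
P.~Erd\H{o}s, A.~R\'enyi, V.~T.~S\'os, On a problem of graph theory, Studia Sci. Math. Hungar. 1 (1966) 215--235.

\bibitem{FP}
P.~W.~Fowler, T.~Pisanski, HOMO-LUMO maps for chemical graphs, MATCH Commun. Math. Comput. Chem. 64 (2010) 373--390.

\bibitem{GM}
K.~Guo, B.~Mohar, Large regular bipartite graphs with median eigenvalue 1, Linear Algebra Appl. 449 (2014) 68--75.

\bibitem{GR}
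K.~Guo, G.~F.~Royle, Cubic graphs with no eigenvalues in the interval $(-1,1)$, arXiv:2409.02678.

\bibitem{Moh}
B.~Mohar, Median eigenvalues of bipartite subcubic graphs, Combin. Probab. Comput. 25 (2016) 768--790; arXiv:1309.7395.

\bibitem{MT}
B.~Mohar, B.~Tayfeh-Rezaie, Median eigenvalues of bipartite graphs, J. Algebraic Combin. 41 (2015) 899--909.

\end{thebibliography}

\end{document}
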